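# 1-efficiency, essential edges and finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3D-index of an ideal triangulation converges exactly when the triangulation is 1-efficient. We show that this condition does not force Thurston's gluing equations to have a solution: every orientable cusped hyperbolic 3-manifold has a 1-efficient ideal triangulation with an edge homotopic into a cusp. The triangulation can be chosen to remain 1-efficient in all covers up to any prescribed degree. By contrast, we prove that 1-efficiency in every finite cover is equivalent to strong 1-efficiency, and that it forces all edges to be essential.

## 1. Introduction

The 3D-index of Dimofte, Gaiotto and Gukov [DGG] is a family of $q$-series computed from the gluing equations of an ideal triangulation $\mathcal T$. It is meant to quantise their space of solutions. Garoufalidis, Hodgson, Rubinstein and Segerman [GHRS] proved that it converges precisely when $\mathcal T$ is *1-efficient*, meaning that the vertex links are the only connected embedded normal surfaces with $\chi\ge0$. Garoufalidis, Hodgson, Hoffman and Rubinstein [GHHR] explained this by writing the index as a sum over normal surfaces.

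This paper asks how much geometry 1-efficiency implies. The usual source of 1-efficient triangulations of hyperbolic manifolds is a semi-angle structure, and such a structure gives two further properties. The triangulation is *strongly 1-efficient*, so immersed normal spheres and tori are also excluded (Kang and Rubinstein [KR]). Its edges are also *essential*, so none is homotopic into a cusp (Hodgson, Rubinstein, Segerman and Tillmann [HRST]). For a hyperbolic manifold, the edges are essential exactly when the gluing equations have a solution [ST].

We show that 1-efficiency implies neither property, on any cusped hyperbolic manifold $M$. Precisely, Corollary 5.7 states:

> *For every $N\ge1$, there is an ideal triangulation of $M$ which is 1-efficient in every cover of degree at most $N$, but which has an inessential edge. Its 3D-index converges, while its gluing equations have no solution.*

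The bound on the degree cannot be removed, by Theorem 3.4:

> *An ideal triangulation of $M$ is 1-efficient in every finite cover if and only if it is strongly 1-efficient. In that case all of its edges are essential.*

In particular, 1-efficiency does not pass to finite covers. We know of no earlier examples separating these conditions on a hyperbolic manifold.

We prove the second statement first. It combines the barriers of Jaco and Rubinstein [JR] with subgroup separability. The use of barriers in abelian covering groups comes from [KR], and our combinatorial criterion is modelled on the characterisation of diagrammatic reducibility by Corson and Trace [CT].

We then build the examples. Starting from a taut triangulation of Lackenby [La], we layer tetrahedra periodically around an annulus and make one 0-2 move. The new edge is homotopic into a cusp, but the homotopy passes through itself. A normal torus enclosing it would have to cross itself too. Theorem 5.6 determines exactly which finite covers remove this crossing.

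We finish with an example and some remarks on the Pachner graph. The question of [GHHR], whether all 1-efficient triangulations of a manifold are connected by moves preserving 1-efficiency, is not settled here.

## 2. Notation and conventions

Throughout, $M$ is a compact connected orientable 3-manifold with non-empty boundary, whose interior has a complete hyperbolic metric of finite volume. Triangulations are ideal and covers are connected. An edge is *inessential* if a lift to the universal cover has both ends at the same ideal vertex.

### 2.1. Normal surfaces

All normal surfaces are closed. A triangulation is *1-efficient* if no connected embedded normal surface with $\chi\ge0$ contains a quad. It is *strongly 1-efficient* if the same holds for immersed normal surfaces.

The *weight* of an edge is the number of points in which it meets the surface. Suppose that a tetrahedron contains $t$ normal triangles, and $x_l$ quads of type $q_l$ for $l=0,1,2$. Let $s_l$ be the total weight of the two edges facing $q_l$, that is, disjoint from it. Then

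$$s_l=t+2(x_0+x_1+x_2)-2x_l. \tag{1}$$

### 2.2. Generalised angle structures

A *generalised angle structure* assigns a real angle $\alpha(q)$ to the two edges facing each quad type $q$. The three angles of a tetrahedron add to $\pi$, and the angles around an edge add to $2\pi$. For an embedded normal surface $F$ with quad coordinates $x_q$, we have ([LT], [GHHR, Appendix A])

$$\chi(F)=-\frac1\pi\sum_q\alpha(q)x_q. \tag{2}$$

### 2.3. Taut triangulations

In a *taut triangulation* the faces are cooriented so that each tetrahedron has two bottom faces and two top faces. Thus a tetrahedron is a thickened quadrilateral, realising a flip from its bottom diagonal to its top diagonal. Each edge must be the top diagonal of exactly one tetrahedron and the bottom diagonal of exactly one.

Giving the diagonals angle $\pi$ and the other edges angle $0$ defines a generalised angle structure. The quad facing the diagonals is *horizontal*, and the other two are *vertical*. We use two known results.

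**Theorem 2.1** ([La, Theorems 1 and 2]). *$M$ has a taut triangulation whose 2-skeleton, viewed as a branched surface, carries a non-empty properly embedded surface.*

**Theorem 2.2** ([KR, Theorem 2.6]). *Every taut triangulation of $M$ is 1-efficient.*

By (2) and Theorem 2.2, *an embedded normal surface without horizontal quads in a taut triangulation is a union of vertex links.* This also applies to finite covers of $M$.

## 3. Barrier sets and finite covers

**Definition 3.1.** A set $K$ of edges is a *barrier set* if no face has exactly one of its three sides in $K$. It is *large* if it contains two opposite edges of some tetrahedron. We write $P(K)$ for the union of the closed 2-cells dual to the edges in $K$.

**Lemma 3.2.** *If $K$ is a barrier set, then the frontier of a regular neighbourhood of $P(K)$ is a normal surface.*

*Proof.* Call two vertices of a tetrahedron equivalent if they are equal or are joined by an edge outside $K$. The barrier condition makes this relation transitive. The complex $P(K)$ cuts the tetrahedron into neighbourhoods of the simplices spanned by the equivalence classes. The frontier therefore has a triangle for each class of size one or three, and a quad for each class of size two. ∎

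**Lemma 3.3.** *Let $K$ be a large barrier set in a 1-efficient triangulation of $M$. Then $P(K)$ does not lie in the interior of an embedded solid torus or an embedded $T^2\times I$.*

*Proof.* Suppose that $W\subset\operatorname{int}M$ is such a submanifold. Normal surfaces are barriers to normalisation ([JR, Section 3], [GHHR, Section 10.3]). So, by Lemma 3.2, we can normalise $\partial W$ in the complement of $P(K)$. The moves are isotopies, compressions, and deletions of spheres lying inside tetrahedra.

At each stage the surface bounds a compact region containing $P(K)$. A compression cuts this region along a disk or attaches a 2-handle to it. Deleting an innermost sphere removes a ball component or fills in a ball. Hence every component of the region continues to have abelian image in $\pi_1(M)$.

The final surface consists of normal spheres and tori, so it is a union of vertex links. One component of its complement carries $\pi_1(M)$, which is not abelian. So $P(K)$ lies in the other components. These meet each tetrahedron in disjoint corner regions, and no corner region meets two opposite edges. But the cells dual to two opposite edges meet at the centre of the tetrahedron. This contradicts the largeness of $K$. ∎

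For a subgroup $H\le\pi_1(M)$, let $\mathcal T_H$ be the lift of a triangulation $\mathcal T$ to $\mathbb H^3/H$.

**Theorem 3.4.** *For a triangulation $\mathcal T$ of $M$, the following are equivalent.*

1. *$\mathcal T$ is strongly 1-efficient.*
2. *The lift of $\mathcal T$ to every finite cover is 1-efficient.*
3. *For every maximal abelian subgroup $H\le\pi_1(M)$, the triangulation $\mathcal T_H$ has no finite large barrier set.*

*These conditions imply that all edges of $\mathcal T$ are essential. The gluing equations then have a solution whose holonomy is that of the complete structure.*

*Proof.* $(1\Rightarrow2)$ An embedded normal surface in a finite cover projects to an immersed normal surface in $M$.

$(2\Rightarrow3)$ Suppose that $K$ is a finite large barrier set in $\mathcal T_H$. The group $H$ is either cyclic loxodromic or a cusp subgroup, so $\mathbb H^3/H$ is homeomorphic to $\mathbb R^2\times S^1$ or $T^2\times\mathbb R$. The compact set $P(K)$ therefore lies in the interior of a submanifold $W$ which is a solid torus or $T^2\times I$.

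The subgroup $H$ is separable [Lo]: since $\pi_1(M)$ is residually finite, the closure of $H$ in the profinite topology is abelian, and so equals $H$. By Scott's criterion [Sc], $W$ embeds in some intermediate finite cover $M'$.

Let $K'$ be the image of $K$ in $M'$. A face with a side in $K'$ lifts to a face with a side in $K$, which then has a second side in $K$. Thus $K'$ is a large barrier set. Since $P(K')$ is the image of $P(K)$, this contradicts Lemma 3.3.

$(3\Rightarrow1)$ Suppose that a connected immersed normal surface $F$ with $\chi(F)\ge0$ contains a quad. After passing to its orientation cover, $F$ is a sphere or a torus. It therefore lifts to $\mathcal T_H$ for some maximal abelian $H$. Let $K$ be the finite set of edges met by this lift. If the lift meets one side of a face, a normal arc leads from there to another side. So $K$ is a barrier set. It is large because a quad meets two opposite edges.

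Now assume (3), and suppose that an edge in the universal cover has both ends at a vertex $v$. Let $H$ be the stabiliser of $v$. The image $\bar v$ of $v$ in $\mathcal T_H$ has compact link. So the edges with an end at $\bar v$ form a finite set $K$, which is clearly a barrier set. A tetrahedron containing the inessential edge has two corners at $\bar v$, say $0$ and $1$. Its opposite edges $02$ and $13$ both lie in $K$, contradicting (3).

Hence every lifted tetrahedron has four distinct cusp points as its vertices. Their cross ratios give the required solution. ∎

## 4. A periodic layered block

Fix $N\ge1$. We construct three triangulations $\mathcal T_0$, $\mathcal T_1$ and $\mathcal T$ of $M$, the first two of which are taut.

### 4.1. An annulus in the 2-skeleton

Let $S$ be a component of a surface given by Theorem 2.1. It is an orientable punctured surface, and it inherits an ideal triangulation $\sigma_0$.

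**Lemma 4.1.** *For any ideal triangulation $\sigma$ of $S$, there is a taut triangulation $\mathcal T_0$ of $M$ containing $(S,\sigma)$ as an embedded, coherently cooriented subcomplex.*

*Proof.* Any two ideal triangulations of $S$ are connected by flips [Ha]. Choose a sequence from $\sigma_0$ to $\sigma$ during which every edge of $\sigma_0$ is flipped. This is possible because the inner edge of a self-folded triangle becomes flippable once its outer edge is flipped. Follow this sequence by its reverse. Layering one tetrahedron for each flip triangulates $S\times I$, with $(S,\sigma)$ embedded as the middle level.

Thicken the faces and edges of the given triangulation of $M$ so that $S$ is embedded in them. Replace a product neighbourhood of $S$ by the layered $S\times I$, and collapse what remains of the thickened faces and edges. An edge traversed by $r$ sheets of $S$ becomes $r+1$ edges, each with one tetrahedron directly above it and one directly below. So the result is taut. ∎

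We choose $\sigma$ to contain a region $A$, as follows.

- If $S$ has at least two punctures, $A$ is a once-punctured monogon, formed by one self-folded triangle.
- If $S$ has one puncture, then it has positive genus. We take $A$ to be an annulus formed by two triangles, with one edge on each boundary component.

On a once-punctured torus the two boundary edges are the same edge of $S$, but we regard them as distinct sides of $A$. Let $b$ be a boundary edge of $A$, and let $\gamma$ be the core curve of $A$.

The universal cover $\tilde A$ is an infinite ideal polygon. Its lifted triangulation $\tilde\sigma$ is a bi-infinite chain of triangles. Label the vertices along the lifts of $b$ by the integers, increasing to the right, and put $b_i=[i,i+1]$. The deck group is generated by a map $g$ with $g(i)=i+1$. No interior edge of $\tilde\sigma$ joins two integer vertices.

### 4.2. The block

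Put $u_i=i+N+2$, and let $\tau_i$ be the triangle with vertices $i$, $i+1$ and $u_i$. Choose a finite subchain of $\tilde\sigma$ containing $b_0,\dots,b_{N+1}$. Inside this polygon, choose flips leading to a triangulation which contains $\tau_0$, and then undo them. Call this round trip $E_0$, and put $E_i=g^iE_0$.

Take two copies $E_i^-$ and $E_i^+$ of each $E_i$, and perform them in the order

$$\cdots\;E_i^-\;E_{i-N}^+\;E_{i+1}^-\;E_{i+1-N}^+\;\cdots. \tag{3}$$

This is a bi-infinite sequence of flips, which $g$ shifts by one period. Let $J_i$ be the interval of time from the middle of $E_i^-$ to the middle of $E_i^+$. The starting times of the $J_i$ increase with $i$, and so do their finishing times. Since $E_i^+$ immediately follows $E_{i+N}^-$, we have

$$J_i\cap J_j\neq\emptyset\quad\Longleftrightarrow\quad|i-j|\le N. \tag{4}$$

We layer one tetrahedron for each flip. To see the topology of the result, give $S$ a complete hyperbolic metric of finite area and make all edges geodesic. Choose, equivariantly, continuous functions $f_n\ge0$ on $\tilde A$, with $f_n$ positive exactly on the interior of the quadrilateral of the $n$th flip. Each triangle of $\tilde\sigma$ meets only finitely many of these quadrilaterals. So the sums

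$$h_n=\sum_{l<n}f_l,\qquad h=\sum_lf_l$$

are locally finite. The $n$th tetrahedron is the region between the graphs of $h_n$ and $h_{n+1}$. Together the tetrahedra fill

$$\tilde B=\{(p,t)\in\tilde A\times\mathbb R: 0\le t\le h(p)\}.$$

The function $h$ is $g$-invariant and vanishes on $\partial\tilde A$. Hence the *block* $B=\tilde B/\langle g\rangle$ is a thickening of $A$, pinched along $\partial A$. Its bottom and top are both triangulated by $\sigma|_A$.

Slit $\mathcal T_0$ open along $A$ and insert $B$. This gives a triangulation $\mathcal T_1$ of $M$. It is taut, since every edge again has one tetrahedron directly above it and one directly below.

### 4.3. The 0-2 move

Let $\tau_i^\pm$ be the face of $\tilde B$ lying over $\tau_i$ at the middle of $E_i^\pm$. Its two sides other than $b_i$ are created and removed during $E_i^\pm$. So the images $\tau^-$ and $\tau^+$ in $\mathcal T_1$ are distinct faces. They share the edge $b$, and their other four edges are distinct.

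These two faces divide the tetrahedra around $b$ into two sectors. The *inner* sector consists of the tetrahedra layered against $b_0$ during $J_0$, and has total angle $0$. The *outer* sector has total angle $2\pi$.

Let $\mathcal T$ be the result of the 0-2 move along $\tau^-\cup\tau^+$. Write $x,y$ for the ends of $b$, and $u^\pm$ for the third corner of $\tau^\pm$. The move slits open the two faces and inserts a *pillow* made of two tetrahedra $\Delta^{\rm in}$ and $\Delta^{\rm out}$. Each has vertices $x,y,u^-,u^+$, and they are glued along the two faces containing the new edge $e=u^-u^+$.

The edge $b$ splits into an edge $b^{\rm in}$ of $\Delta^{\rm in}$ and an edge $b^{\rm out}$ of $\Delta^{\rm out}$, belonging to the inner and outer sectors. Likewise, each of $\tau^\pm$ splits into an inner and an outer copy.

**Lemma 4.2.** *The edge $e$ is inessential.*

*Proof.* Collapse the pillow. Then $e$ becomes a path which runs from $u^-$ across $\tau^-$ to a point of $b$, and then across $\tau^+$ to $u^+$. Lift it to $\tau_0^-\cup\tau_0^+\subset\tilde B$. Both halves can be taken to lie over the same ray from $b_0$ to $u_0$ in $\tilde A$. Sliding along the vertical band between them homotopes the path into the cusp. ∎

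## 5. Normal surfaces in the block

Let $M'$ be a finite cover of $M$, with lifted triangulations $\mathcal T_0'$, $\mathcal T_1'$ and $\mathcal T'$. Each lift of the block has the form $\tilde B/\langle g^m\rangle$. Here $m$ is the degree with which the corresponding component of the preimage of $\gamma$ covers $\gamma$.

### 5.1. The Euler characteristic

In each tetrahedron of a pillow, let $q_0$ be the quad type separating $x,y$ from $u^-,u^+$. Let $q_1$ face $xu^-$ and $yu^+$, and let $q_2$ face $xu^+$ and $yu^-$.

**Lemma 5.1.** *Let $F$ be an embedded normal surface in $\mathcal T'$. In each pillow, the two tetrahedra have the same coordinate $x_1$ and the same coordinate $x_2$. Moreover*

$$\chi(F)=-a-2r,$$

*where $a$ counts the horizontal quads outside the pillows, and $r$ counts the quads of type $q_0$ in the inner tetrahedra.*

*Proof.* The two tetrahedra share the four edges facing $q_1$ and $q_2$. By (1), the difference $x_1-x_2=(s_2-s_1)/2$ is the same in both. Since $F$ is embedded, at most one of $x_1,x_2$ is non-zero in each tetrahedron. So their difference determines them.

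Keep the taut angles outside the pillows. Assign to $(q_0,q_1,q_2)$ the angles

$$(2\pi,-\pi/2,-\pi/2)\ \text{ in }\Delta^{\rm in},\qquad(0,\pi/2,\pi/2)\ \text{ in }\Delta^{\rm out}.$$

The angle sums at $e$, $b^{\rm in}$ and $b^{\rm out}$ are all $2\pi$. At the other four edges the new angles cancel. So this is a generalised angle structure. The contributions of $q_1$ and $q_2$ to (2) cancel, which leaves the stated formula. ∎

Call $F$ *flat* if $a=r=0$. By Lemma 5.1, $\mathcal T'$ is 1-efficient if and only if no flat surface contains a quad.

Let $F$ be flat, and let $k$ be the number of quads of type $q_0$ in the outer tetrahedron of a pillow. If $k=0$, then (1) shows that $b^{\rm in}$ and $b^{\rm out}$ have equal weight. The inner and outer copies of $\tau^\pm$ then carry the same normal arcs.

If $k>0$, then $x_1=x_2=0$, so $\Delta^{\rm in}$ contains only triangles. Let $t_x,t_y,t_{u^\pm}$ be the triangle coordinates in $\Delta^{\rm out}$. Matching arcs on the two common faces shows that those in $\Delta^{\rm in}$ are $t_x+k$, $t_y+k$ and $t_{u^\pm}$. The numbers of arcs at the corners of $\tau^\pm$ are therefore as follows.

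| | at $x$ | at $y$ | at $u^\pm$ |
|---|---|---|---|
| outer copy | $t_x$ | $t_y$ | $t_{u^\pm}+k$ |
| inner copy | $t_x+k$ | $t_y+k$ | $t_{u^\pm}$ |

Thus the inner pattern is obtained from the outer one by pushing $k$ of the arcs at $u^\pm$ across $b$. This creates $2k$ consecutive points on $b^{\rm in}$. They are the same points for $\tau^-$ and for $\tau^+$, since in both cases exactly $t_x$ points separate them from $x$.

### 5.2. Strands

Fix a flat surface $F$ and a lift of the block, of degree $m$. Pull $F$ back to $\tilde B$, with a pillow inserted at every $b_i$. Let $k_i$ be the number $k$ for the pillow at $b_i$. Then

$$k_{i+m}=k_i. \tag{5}$$

Each stage of the sequence (3) gives a triangulated copy of $\tilde A$ in the 2-skeleton, which we call a *level*. Levels in $J_i$ contain $b_i^{\rm in}$, and all others contain $b_i^{\rm out}$. At each end of $J_i$ we count the level twice, once with each copy of $\tau_i^\pm$.

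The surface meets every level in a system of disjoint normal curves. On levels in $J_i$, join the $2k_i$ new points on $b_i^{\rm in}$ in nested pairs, by $k_i$ small *U-turns* drawn just outside $\tilde A$. Call the components of the resulting system *strands*. Their endpoints on $\partial\tilde A$ do not depend on the level.

The strands on consecutive levels are isotopic relative to their endpoints. At an end of $J_i$ this follows from the table. Across a flip it holds because a triangle or vertical quad meets the bottom and the top of its tetrahedron in two arcs with the same ends. We can therefore follow each strand through all levels.

We will often use the fact that a normal curve in a triangulated polygon follows a path without backtracking in the dual tree.

**Lemma 5.2.** *A strand which has a U-turn on some level has an endpoint.*

*Proof.* Suppose that the U-turn is at $b_i$. Just before $J_i$ starts, the strand cuts off the corner $u_i$ of $\tau_i$, so it crosses the edge $[i+1,u_i]$. This edge cuts off a finite polygon whose other sides are $b_{i+1},\dots,b_{i+N+1}$. The strand must reach one of these sides. They carry no U-turns, because no $J_j$ with $j>i$ has started. So the strand ends there. ∎

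**Lemma 5.3.** *$F$ meets the bottom and the top of the lifted block in the same normal curves.*

*Proof.* Let $C^-$ and $C^+$ be the two curve systems, pulled back to $(\tilde A,\tilde\sigma)$. Each covers a compact 1-manifold. So its components are compact arcs, in finitely many $g^m$-orbits, and lines running through the whole chain.

On any finite subchain, all early enough levels agree with the bottom, and all late enough levels agree with the top. Hence each arc of $C^-$ is a strand on early levels, and each arc of $C^+$ is a strand on late levels. In both cases these arcs account for every endpoint. Strands keep their endpoints, so $C^-$ and $C^+$ pair the endpoints in the same way. They therefore have the same arcs.

Now fix a level between two round trips, so that its triangulation is $\tilde\sigma$. By Lemma 5.2, the strands without endpoints have no U-turns. They are therefore lines, each crossing every interior edge once.

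This level agrees with the bottom far to the right, and with the top far to the left. Only finitely many compact strands meet the part in between. So an edge far enough to the right meets the compact strands exactly where it meets the arcs of $C^-$. It follows that the level has as many lines as $C^-$. By the same argument on the left, it has as many lines as $C^+$. ∎

**Lemma 5.4.** *A strand which has a U-turn at $b_i$ has no other U-turn on any level. Its endpoints lie on the two boundary edges at $u_i$.*

*Proof.* Remove all lifts of the block, together with their pillows. By Lemma 5.3, the rest of $F$ glues up to an embedded normal surface in $\mathcal T_0'$. This has no horizontal quads, so it is a union of vertex links. Hence every arc of $C^-$ cuts off a single vertex of $\tilde A$.

By Lemma 5.2, our strand is such an arc on early levels, and cuts off some vertex $v$. On any level where it has no U-turn, it is a normal arc joining the two boundary edges at $v$. It then meets triangles only in their corners at $v$, and meets each at most once.

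The strand has no U-turns on early or late levels. So there are a least index $j$ and a greatest index $l$ for which it ever has a U-turn at $b_j$ or $b_l$. The starting times increase with the index, so it has no U-turn just before $J_j$ starts. At that time it cuts off the corner $u_j$, and hence $v=u_j$. The finishing times also increase, so it has no U-turn just after $J_l$ finishes. Hence $v=u_l$.

Thus $j=l=i$. Just before $J_i$ starts the strand meets $\tau_i$ only once, so it acquires only one U-turn. ∎

**Lemma 5.5.** *If $m\le N$, then every $k_i$ is zero.*

*Proof.* Suppose that $k_i>0$. Then $k_{i+m}>0$ by (5), and by (4) some level lies in both $J_i$ and $J_{i+m}$. By Lemma 5.4, on this level one strand contains an arc in $\tilde A$ from $b_i$ to $b_{i+N+1}$. A different strand contains an arc from $b_{i+m}$ to $b_{i+m+N+2}$. Since

$$i<i+m<i+N+1<i+m+N+2,$$

their ends alternate along $\partial\tilde A$. So the arcs cross, which is impossible because $F$ is embedded. ∎

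### 5.3. The 1-efficient covers

**Theorem 5.6.** *The triangulation $\mathcal T'$ is 1-efficient if and only if every component of the preimage of $\gamma$ in $M'$ covers $\gamma$ with degree at most $N$.*

*Proof.* $(\Leftarrow)$ Let $F$ be flat. By Lemma 5.5, $k=0$ in every pillow. So collapsing the pillows turns $F$ into an embedded normal surface in the taut triangulation $\mathcal T_1'$. It has no horizontal quads, so it consists of some number $n(v)$ of copies of the link of each vertex $v$.

In particular, $F$ has no quads outside the pillows. In each pillow,

$$s_1=s_2=n(x)+n(y)+n(u^-)+n(u^+).$$

Hence $x_1=x_2$ by (1), and both vanish because $F$ is embedded. So $F$ has no quads at all.

$(\Rightarrow)$ Suppose that some lift of the block has degree $m>N$. Start with one copy of every vertex link. We modify this surface inside that lift, working $g^m$-equivariantly in $\tilde B$.

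For each $i\equiv0\pmod m$, and on each level in $J_i$, push the arc which cuts off $u_i$ across the middle of $b_i$. Do this along a path missing the other vertex-linking curves, and tighten the result to a normal curve system. By (4) these intervals $J_i$ are disjoint. So at most one arc is modified on any level, and each curve system is embedded.

Across a flip, the curves sweep out triangles and vertical quads. For $j\not\equiv0\pmod m$, the arcs on $\tau_j^-\cup\tau_j^+$ extend across the pillow at $b_j$ in the same way, since a pillow is a flip followed by its inverse. This uses no quads of type $q_0$.

For $i\equiv0\pmod m$, we fill the pillow at $b_i$ as in the table, with $k=t_x=t_y=1$ and $t_{u^\pm}=0$. Nothing changes on the top or bottom of the block. We obtain a flat surface containing a quad, so $\mathcal T'$ is not 1-efficient. ∎

**Corollary 5.7.** *For every $M$ and every $N\ge1$, there is a triangulation $\mathcal T$ of $M$ with the following properties.*

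1. *$\mathcal T$, and its lift to every cover of degree at most $N$, are 1-efficient and have a convergent 3D-index.*
2. *$\mathcal T$ has an inessential edge, and its gluing equations have no solution with shapes in $\mathbb C\setminus\{0,1\}$.*
3. *$\mathcal T$ is not strongly 1-efficient. In some finite cover it is not 1-efficient, and the index sum for the zero peripheral class diverges.*
4. *$\mathcal T$ is obtained from a taut triangulation by one 0-2 move, and has the same 3D-index as that triangulation.*

*Proof.* Take the triangulation of Section 4. By [GHRS, Theorem 1.2], 1-efficiency is equivalent to convergence of the index, either for all peripheral classes or for the zero class alone. So (1) follows from Theorem 5.6.

A solution of the gluing equations forces all edges to be essential [ST, Theorem 1]. So (2) follows from Lemma 4.2, and then (3) follows from Theorem 3.4.

Finally, a 0-2 move between 1-efficient triangulations preserves the index [GHRS, Theorem 5.1]. This gives (4). ∎

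## 6. An example

A double cover can already destroy 1-efficiency. Let $M$ be the once-punctured torus bundle with monodromy

$$\begin{pmatrix}3&2\\1&1\end{pmatrix}.$$

It is hyperbolic, and its layered triangulation is taut and carries the fibre. So we may take $S$ to be the fibre and $\gamma$ to be the curve of class $(1,0)$.

The first coordinate modulo $2$ is invariant under the monodromy. It therefore extends to a homomorphism $\pi_1(M)\to\mathbb Z/2\mathbb Z$ which is non-zero on $\gamma$. Take $N=1$. By Theorem 5.6, $\mathcal T$ is 1-efficient, but its lift to the corresponding double cover is not.

## 7. Notes on the Pachner graph

Kalelkar, Schleimer and Segerman [KSS] proved that the triangulations of $M$ with essential edges are connected by 2-3, 3-2, 0-2 and 2-0 moves. One might hope to treat the connectivity question of [GHHR] inside their graph. Corollary 5.7 shows that this cannot be done for any $M$. Even a component of the 1-efficient graph which contains a taut triangulation can leave the essential graph.

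Our examples have edges of degree two and are not minimal. We do not know whether a minimal triangulation of a cusped hyperbolic manifold must be strongly 1-efficient. By Theorem 3.4, a positive answer would show that its gluing equations always have a solution.
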